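\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zh}{\hat{\mathbb{Z}}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Short proofs of the Brau--Jones theorems on $X'(6)$ and non-Serre curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brau and Jones found the $j$-map of the modular curve $X'(6)$, whose points give elliptic curves with $\Q(E[2])\subseteq\Q(E[3])$. They also showed that this curve completes the list of modular curves accounting for all non-Serre curves over $\Q$. We give short proofs of both theorems. The first follows from Cardano's formula. The second follows from Sylow's theorems and an induction on the largest prime dividing the level, without Goursat's lemma, the reduction to level $36$, or the earlier classifications of subgroups at levels $4$ and $9$.
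\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over $\Q$. After a choice of compatible bases, the Galois action on its torsion points is described by representations
\[
\rho_{E,n}\colon \Gal(\overline{\Q}/\Q)\longrightarrow \GL_2(\Z/n\Z),
\qquad
\rho_E\colon \Gal(\overline{\Q}/\Q)\longrightarrow \GL_2(\Zh).
\]
Serre \cite{serre} proved that the image of $\rho_E$ has finite index when $E$ has no complex multiplication. He also proved that this index is never $1$.

\begin{definition}
The curve $E$ is a \textbf{Serre curve} when the image of $\rho_E$ has index $2$ in $\GL_2(\Zh)$.
\end{definition}

Ordered by height, almost all elliptic curves have this property \cite{jones}. The exceptions come from rational points on modular curves, which raises the following question.

\begin{question}\label{q}
Which modular curves are needed to account for all non-Serre curves?
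\end{question}

Brau and Jones \cite{bj} answered it. To state their results we recall two standard facts about modular curves (see \cite{dr}, \cite[\S1]{rohrlich} and \cite[\S3]{zywina}). Let $H\subseteq\GL_2(\Z/n\Z)$ be a subgroup which contains $-I$ and has surjective determinant, and let $j\colon X_H\to\mathbb{P}^1$ be its modular curve.
\begin{itemize}
\item[(A)] If $\mathbb{E}$ is an elliptic curve over $\Q(j)$ with invariant $j$, then $\Q(j)(\mathbb{E}[n])/\Q(j)$ has Galois group $\GL_2(\Z/n\Z)$. The fixed field of $H$ is the function field of $X_H$.
\item[(B)] If the image of $\rho_{E,n}$ lies in a conjugate of $H$, then $j(E)\in j(X_H(\Q))$. The converse holds when $j(E)\neq 0,1728$.
\end{itemize}

We identify $\GL_2(\F_2)$ with $S_3$ and write $\varepsilon$ for its sign character. The group $\GL_2(\F_3)$ permutes the four lines in $\F_3^2$, and hence the three ways of splitting them into two pairs. This gives a surjection
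\[
\theta\colon \GL_2(\F_3)\longrightarrow S_4\longrightarrow S_3=\GL_2(\F_2).
\]
Up to conjugation it is the only one (Lemma \ref{unique}). Its graph
\[
H_6':=\{(\theta(g),g) : g\in\GL_2(\F_3)\}\subseteq\GL_2(\F_2)\times\GL_2(\F_3)=\GL_2(\Z/6\Z)
\]
has index $6$, and $X'(6)$ denotes the curve $X_{H_6'}$.

\begin{theorem}[Brau--Jones]\label{model}
There is an isomorphism $t\colon X'(6)\to\mathbb{P}^1$ over $\Q$ such that
\[
j=2^{10}3^3t^3(1-4t^3).
\]
\end{theorem}

The answer to Question \ref{q} involves three more groups of composite level, which come from the work of T.~and V.~Dokchitser \cite{dd} and of Elkies \cite{elkies}:
\begin{align*}
H_4'&:=\{g\in\GL_2(\Z/4\Z) : \det g=\varepsilon(g\bmod 2)\},\\
H_4''&:=\left\langle \mat0130,\ \mat0111\right\rangle\subseteq\GL_2(\Z/4\Z),\\
H_9'&:=\left\langle \mat0420,\ \mat41{-3}4,\ \mat2002,\ \mat{-1}001\right\rangle\subseteq\GL_2(\Z/9\Z).
\end{align*}
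Let $\mathcal{H}$ consist of $H_4'$, $H_4''$, $H_9'$, $H_6'$ and, for every prime $\ell$, the maximal subgroups of $\GL_2(\F_\ell)$ with surjective determinant, taken up to conjugacy. All of these contain $-I$. (A maximal subgroup not containing $-I$ would have index $2$, but $-I$ is a square.)

\begin{theorem}[Brau--Jones]\label{list}
For every elliptic curve $E$ over $\Q$,
\[
E\text{ is not a Serre curve}\quad\Longleftrightarrow\quad j(E)\in\bigcup_{H\in\mathcal{H}}j(X_H(\Q)).
\]
\end{theorem}

\begin{remark}
In the arXiv versions of \cite{elkies} and \cite{bj}, the first generator of $H_9'$ appears transposed, as $\mat0240$. This is a misprint: Elkies asks for a lift of $\mat01{-1}0$ modulo $3$, and the matrices as printed generate all of $\GL_2(\Z/9\Z)$. The group above is the intended one, of index $27$.
\end{remark}

In \cite{bj}, Theorem \ref{model} is proved by exhibiting a family of elliptic curves, factoring its $2$-division polynomial and considering its rational specializations. Here we read $t$ off from Cardano's formula, so that no family has to be found in advance. Models of other $S_3$-entanglement curves were obtained by Jones and McMurdy \cite{jm}, who also work by comparing two $S_3$-extensions.

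The larger saving is in Theorem \ref{list}. Its proof in \cite{bj} starts from Jones's reduction to level $36$ \cite{jones2} and from the classifications in \cite{dd} and \cite{elkies}, which were found by computation. It then uses Goursat's lemma, a lemma of Lang and Trotter \cite{lt}, a table of quotients of $\GL_2(\Z/4\Z)$ and a character computation modulo $9$. Our proof uses none of these and rests on two observations.
\begin{itemize}
\item The groups $H_4''$ and $H_9'$ are normalizers of Sylow subgroups, so Sylow's theorems replace the two classifications.
\item For primes $p<\ell$, the order of $\GL_2(\Z/p^k\Z)$ is prime to $\ell$ unless $(p,\ell)=(2,3)$. So distinct primes can be separated by raising one element to a power, and the single exception accounts for $X'(6)$.
\end{itemize}

Several of the tools are borrowed. The passage to the commutator subgroup is as in \cite{jones2}. Lifting by $\ell$-th powers is due to Serre \cite[IV, 3.4, Lemma 3]{serrebook}. Commutator calculations of the kind we make at $2$ go back to \cite{lt}, and separating factors of coprime order is a standard device in open image theorems. For a conditional description of the non-Serre curves by finitely many families, see \cite[\S9]{dhns}.

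\section{Proofs}

We begin with a classical formula \cite[\S5.3]{serre}. Let $y^2=x^3+ax+b$ be an elliptic curve in characteristic $0$ with discriminant $\Delta$, and let $x_1,\dots,x_4$ be the $x$-coordinates of its points of order $3$. The three cube roots of $\Delta$ are the numbers
\[
2a-3(x_1x_2+x_3x_4),\qquad 2a-3(x_1x_3+x_2x_4),\qquad 2a-3(x_1x_4+x_2x_3).
\]
Since $j=-(48a)^3/\Delta$, it follows that for $j\ne0$ the Galois group permutes the cube roots of $j$ through $\theta$.

\begin{proof}[Proof of Theorem \ref{model}]
Write $\mathbb{E}\colon y^2=x^3+ax+b$ with $a,b\in\Q(j)$, and let $K$ be the function field of $X'(6)$, as in (A). By its definition, $H_6'$ permutes the roots of $x^3+ax+b$ in the same way as it permutes the cube roots of $j$. So a root $e$ and the matching cube root $\gamma$ generate the same cubic extension of $K$. This extension has basis $1,\gamma,\gamma^{-1}$, and $e,\gamma,\gamma^{-1}$ have trace zero. Hence
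\[
e=u+v,\qquad u=\alpha\gamma,\quad v=\beta\gamma^{-1}\qquad(\alpha,\beta\in K).
\]
The identity $e^3-3uv\,e-(u^3+v^3)=0$ has coefficients in $K$, so $a=-3uv$ and $b=-(u^3+v^3)$. Put $\delta:=u^3-v^3\in K$. Then $27\delta^2=4a^3+27b^2\neq0$, so $j=2^8a^3/\delta^2$.

Now set $t:=4a\alpha/\delta\in K$. We have $4t^3=j\alpha^3/\delta=u^3/\delta$ and $1-4t^3=-v^3/\delta$. Therefore
\[
2^{10}3^3t^3(1-4t^3)=\frac{2^8(-3uv)^3}{\delta^2}=j.
\]
This gives $[\Q(t):\Q(j)]=6=[K:\Q(j)]$, and so $K=\Q(t)$.
\end{proof}

\begin{remark}
For $j(E)\neq0,1728$, the following are equivalent:
\begin{itemize}
\item[(i)] $j(E)=2^{10}3^3t^3(1-4t^3)$ for some $t\in\Q$;
\item[(ii)] $\Q(E[2])\subseteq\Q(E[3])$ and $[\Q(E[2]):\Q]=6$.
\end{itemize}
The degree condition is missing from \cite{bj}; it was added in \cite[\S1]{jm} after an observation of Derickx.

To see the equivalence, note that two homomorphisms to $S_3$ are conjugate exactly when they have the same kernel. By (B) and Theorem \ref{model}, condition (i) therefore says that $\Q(E[2])$ is the splitting field $F$ of $z^3-j(E)$. If (i) holds, then $j(E)=(24t)^3(2-8t^3)$ is not a cube, by Euler's theorem that $(1,1)$ is the only rational solution of $x^3+y^3=2$. This gives (ii). Conversely, $\ker\theta$ is a $2$-group and $S_3$ has no non-trivial normal $2$-subgroup. So an $S_3$-extension of $\Q$ inside $\Q(E[3])$ lies in $F$, and hence equals $F$.
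\end{remark}

We turn to Theorem \ref{list}, for which we need three short lemmas. Put
\[
U:=\mat1101,\qquad L:=\mat10{-1}1,\qquad J:=\mat{-1}001 .
\]
The matrices $U$ and $L$ generate $\SL_2(\Z/n\Z)$ and are conjugate in it.

\begin{lemma}\label{unique}
For $k\geq1$, any two surjective homomorphisms $\GL_2(\Z/3^k\Z)\to S_3$ are conjugate.
\end{lemma}

\begin{proof}
Let $\varphi$ be such a surjection. Since $U$ and $L$ have odd order, $\varphi$ maps $\SL_2(\Z/3^k\Z)$ into the abelian group $A_3$, and so $\varphi(U)=\varphi(L)$. Since $S_3$ has trivial center, $\varphi$ kills the scalars. Every unit modulo $3^k$ is plus or minus a square, so $U$, $L$, $J$ and the scalars generate $\GL_2(\Z/3^k\Z)$. Thus $\varphi$ is determined by $\varphi(U)$ and $\varphi(J)$, which must be a $3$-cycle and a transposition respectively. All such pairs are conjugate in $S_3$.
\end{proof}

The next lemma only translates the given generators of $H_4''$ and $H_9'$ into an intrinsic description. Recall that $|\SL_2(\Z/4\Z)|=2^4\cdot3$ and $|\SL_2(\Z/9\Z)|=2^3\cdot3^4$.

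\begin{lemma}\label{sylow}
Let $(H,p,q)$ be $(H_4'',2,3)$ or $(H_9',3,2)$. Then $H$ is the normalizer in $\GL_2(\Z/p^2\Z)$ of a Sylow $q$-subgroup $P$ of $\SL_2(\Z/p^2\Z)$. Its index is $4$ or $27$ respectively.
\end{lemma}

\begin{proof}
Call the first two generators of $H$, in order, $s$ and $r$; in both cases $s^2=-I$. For $p=2$, the element $r^2=\mat1112$ has order $3$ and is inverted by $s$, and we take $P=\langle r^2\rangle$. For $p=3$, put $w=rsr^{-1}=\mat2857$. Then
\[
sw=-ws=\mat2147,\qquad rwr^{-1}=ws,\qquad JsJ=-s,\qquad JwJ=sw,
\]
and we take the quaternion group $P=\langle s,w\rangle$. In both cases $H$ normalizes $P$ and maps onto $\GL_2(\F_p)$.

It remains to show that $H$ contains every $I+pX$ which normalizes $P$. The commutators of such an element with $P$ lie both in $P$ and in the $p$-group $I+pM_2(\F_p)$, so they are trivial. Thus $X$ commutes with $P$ modulo $p$. For $p=2$ this leaves four elements, generated by $-I=s^2$ and $I+2r=r^3$. For $p=3$ it leaves the three powers of $4I$. These all lie in $H$, and the index is $2^4/4$ or $3^4/3$.
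\end{proof}

\begin{lemma}\label{tetra}
The group $\GL_2(\Z/4\Z)$ has a normal subgroup $T$, of order $12$ and index $8$, which is generated by any two distinct subgroups of order $3$ of $\GL_2(\Z/4\Z)$.
\end{lemma}

\begin{proof}
Together with $0$, the three involutions of $\GL_2(\F_2)$ form an additive group $V$. Conjugation by the group $P$ of order $3$ above permutes them cyclically, so $T:=(I+2V)P\simeq A_4$. Now $A_4$ has four subgroups of order $3$, and any two of them generate it. By Lemma \ref{sylow} and Sylow's theorems, $\GL_2(\Z/4\Z)$ has no others. In particular $T$ is normal.
\end{proof}

For a closed subgroup $G\subseteq\GL_2(\Zh)$, let $G(n)$ denote its image modulo $n$. We call $G$ \emph{obstructed} if $G(n)$ lies in a conjugate of some $H\in\mathcal{H}$ of level $n$. Every commutator in $\GL_2(\Zh)$ lies in
\[
C:=\{g\in\SL_2(\Zh) : g\bmod 2\in A_3\},
\]
which has index $2$ in $\SL_2(\Zh)$. Theorem \ref{list} reduces to the following statement.

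\begin{proposition}\label{prop}
Let $G\subseteq\GL_2(\Zh)$ be a closed subgroup with $\det G=\Zh^\times$, and let $D$ be the closure of its commutator subgroup. Then $D=C$ if and only if $G$ is not obstructed.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{list}]
Let $G$ be the image of $\rho_E$. By the Weil pairing, $\det\rho_E$ is the cyclotomic character. Hence $\det G=\Zh^\times$, and $G\cap\SL_2(\Zh)=D$ by the Kronecker--Weber theorem. So $G$ has index $[\SL_2(\Zh):D]$ in $\GL_2(\Zh)$. By Proposition \ref{prop}, $E$ fails to be a Serre curve exactly when $G$ is obstructed.

If $j(E)\neq0,1728$, the theorem now follows from (B). Otherwise $E$ has the form $y^2=x^3+b$ or $y^2=x^3+ax$, and the points with $x=0$ generate a Galois-stable subgroup of order $3$ or $2$. Then $G$ is obstructed, and both sides of the equivalence hold.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
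Suppose that $D=C$ and that $G$ is obstructed by $H$. Then $G$ has index at most $2$, so $H$ has index $2$. This excludes $H_4''$, $H_6'$ and $H_9'$. It also excludes odd prime level $\ell$, where a subgroup of index $2$ contains $\langle U,L\rangle=\SL_2(\F_\ell)$ and so cannot have surjective determinant. Hence $G(4)$ lies in a subgroup of index $2$ of $\GL_2(\Z/4\Z)$. That subgroup contains $T$, and its quotient by $T$ has order $4$ and is therefore abelian. So $D(4)\subseteq T$, which is impossible because $|C(4)|=24$.

Now suppose that $G$ is not obstructed. Then $G(\ell)=\GL_2(\F_\ell)$, and so $D(\ell)=C(\ell)$, for every prime $\ell$. Since $D$ is closed, it suffices to prove that $D(n)=C(n)$ for all $n$.

\medskip
\noindent\emph{Step 1: prime powers.} Put $N:=U-I$. We claim that for every prime $\ell$ and every $k\geq1$,
\begin{equation}\label{claim}
I+\ell^kN\in D(\ell^{k+1}).
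\end{equation}
The $\GL_2(\F_\ell)$-conjugates of $N$ span the trace zero matrices, and $D$ is normal in $G$. So \eqref{claim} implies that $D(\ell^{k+1})$ contains the kernel of $C(\ell^{k+1})\to C(\ell^k)$, and then $D(\ell^k)=C(\ell^k)$ for all $k$ by induction.

When $\ell^k>2$, raising to the $\ell$-th power takes \eqref{claim} for $k$ to \eqref{claim} for $k+1$. So we need only treat $k=1$, together with $k=2$ when $\ell=2$.

\smallskip
\emph{The case $\ell\geq5$.} Choose $I+Y\in D(\ell^2)$ with $Y\equiv N\pmod\ell$. Then $Y^2\equiv0\pmod\ell$, so $\ell Y^2=Y^4=0$. The binomial theorem gives $(I+Y)^\ell=I+\ell N$.

\smallskip
\emph{The case $\ell=3$.} Suppose that $D(9)\to\SL_2(\F_3)$ is injective. Then $D(9)$, like $\SL_2(\F_3)$, has a unique subgroup of order $8$, and $G(9)$ normalizes it. By Lemma \ref{sylow} and Sylow's theorems, $G$ is obstructed by $H_9'$, a contradiction. So the matrices $X$ with $I+3X\in D(9)$ form a non-zero $\F_3$-space of trace zero matrices, stable under conjugation. The $3$-group $\langle U\rangle$ fixes a non-zero vector of this space. Such a vector commutes with $U$ and has trace zero, so it is $\pm N$.

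\smallskip
\emph{The case $\ell=2$.} The group $G(4)$ has a subgroup of order $3$. If it had only one, it would normalize it, and $G$ would be obstructed by $H_4''$. So $G(4)\supseteq T$ by Lemma \ref{tetra}. Since $\GL_2(\Z/4\Z)/T$ is a $2$-group, any proper subgroup containing $T$ lies in the kernel of a character of order $2$. Such a character is determined by its values at $U$ and $J$, so it is $\varepsilon$, $\det$ or $\varepsilon\cdot\det$. None of these is trivial on $G(4)$, the last because its kernel is $H_4'$. Thus $G(4)=\GL_2(\Z/4\Z)$.

Choose $g,h\in G(8)$ with $g\equiv J$ and $h\equiv U\pmod4$. Then
\[
[g,h]\equiv[J,U]=U^{-2}\equiv I+2N\pmod 4,\qquad
[g,h^2]\equiv[J,U^2]=U^{-4}\equiv I+4N\pmod 8.
\]
The second computation uses that $J\equiv U^2\equiv I\pmod2$, and that matrices $I+2X$ and $I+4Y$ commute modulo $8$. This proves \eqref{claim}.

\medskip
\noindent\emph{Step 2: general $n$.} We induct on the number of primes dividing $n$. Write $n=m\ell^k$, where $\ell$ is the largest prime factor of $n$, and $m>1$ is prime to $\ell$. By induction and Step 1, the subgroup
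\[
D(n)\subseteq C(n)=C(m)\times\SL_2(\Z/\ell^k\Z)
\]
maps onto both factors. In particular it contains an element $(x,U)$.

It suffices to find such an element with $x$ of order prime to $\ell$. For then $(I,U)$ is a power of it, the $D(n)$-conjugates of $(I,U)$ generate $\{I\}\times\SL_2(\Z/\ell^k\Z)$, and so $D(n)=C(n)$.

If $\ell\geq5$, any $x$ will do. Indeed, every prime factor of $|\GL_2(\Z/m\Z)|$ divides $(p-1)p(p+1)$ for some prime $p\leq\ell-2$.

If $\ell=3$, then $m$ is a power of $2$, and $G(3^k)=\GL_2(\Z/3^k\Z)$ by Step 1 and the surjectivity of the determinant. Consider the normal subgroup
\[
B:=\{g\bmod2 : g\in G(n),\ g\equiv I\ (\mathrm{mod}\ 3^k)\}
\]
of $S_3$. If $B$ were trivial, then $(g\bmod 3^k)\mapsto(g\bmod2)$, for $g\in G(n)$, would be a well-defined surjection $\GL_2(\Z/3^k\Z)\to S_3$. By Lemma \ref{unique} it would be conjugate to $g\mapsto\theta(g\bmod3)$, and $G$ would be obstructed by $H_6'$. So $B\supseteq A_3$.

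Taking commutators with $G(n)$, we obtain elements of $D(n)$ which are trivial modulo $3^k$ and take any prescribed value in $[A_3,S_3]=A_3$ modulo $2$. After multiplying $(x,U)$ by one of them, we may assume that $x\equiv I\pmod2$. The order of $x$ is then a power of $2$, as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bj} J.~Brau and N.~Jones, \emph{Elliptic curves with $2$-torsion contained in the $3$-torsion field}, Proc. Amer. Math. Soc. \textbf{144} (2016), 925--936; arXiv:1406.1262.

\bibitem{dr} P.~Deligne and M.~Rapoport, \emph{Les sch\'emas de modules de courbes elliptiques}, in: Modular functions of one variable II, Lecture Notes in Math. \textbf{349}, Springer, 1973, 143--316.

\bibitem{dhns} M.~Derickx, S.~Hashimoto, F.~Najman and A.~Shnidman, \emph{Rational points on modular curves: parameterization and geometric explanations}, arXiv:2602.20964.

\bibitem{dd} T.~Dokchitser and V.~Dokchitser, \emph{Surjectivity of mod $2^n$ representations of elliptic curves}, Math. Z. \textbf{272} (2012), 961--964.

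\bibitem{elkies} N.~D.~Elkies, \emph{Elliptic curves with $3$-adic Galois representation surjective mod $3$ but not mod $9$}, arXiv:math/0612734.

\bibitem{jones} N.~Jones, \emph{Almost all elliptic curves are Serre curves}, Trans. Amer. Math. Soc. \textbf{362} (2010), 1547--1570.

\bibitem{jones2} N.~Jones, \emph{$\GL_2$-representations with maximal image}, Math. Res. Lett. \textbf{22} (2015), 803--839.

\bibitem{jm} N.~Jones and K.~McMurdy, \emph{Elliptic curves with non-abelian entanglements}, New York J. Math. \textbf{28} (2022), 182--229.

\bibitem{lt} S.~Lang and H.~Trotter, \emph{Frobenius distributions in $\GL_2$-extensions}, Lecture Notes in Math. \textbf{504}, Springer, 1976.

\bibitem{rohrlich} D.~Rohrlich, \emph{Modular curves, Hecke correspondences, and $L$-functions}, in: Modular forms and Fermat's last theorem, Springer, 1997, 41--100.

\bibitem{serrebook} J.-P.~Serre, \emph{Abelian $\ell$-adic representations and elliptic curves}, Benjamin, 1968.

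\bibitem{serre} J.-P.~Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. \textbf{15} (1972), 259--331.

\bibitem{zywina} D.~Zywina, \emph{On the possible images of the mod $\ell$ representations associated to elliptic curves over $\Q$}, arXiv:1508.07660.

\end{thebibliography}

\end{document}
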